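\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\pr}{\operatorname{P}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lth}{\lambda_{\rm th}}
\newcommand{\pth}{p_{\rm th}}
\newcommand{\kth}{k_{\rm th}}
\newcommand{\xith}{\xi_{\rm th}}
\newcommand{\Xth}{X^{\rm th}}
\newcommand{\Fbth}{\bar F_{\rm th}}

\begin{document}

\title{Covariance decay in thinned Boolean models\\ via a single large grain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuronen and Leskel\"a determined the tail of the radius distribution and the decay of the
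second-order statistics for four Mat\'ern-type thinnings of a Boolean model with power-law radii.
We give a short common proof of their four theorems, with the same hypotheses and conclusions. To
first order, two distant regions are correlated only through a single grain which contains them
both. The covariance is therefore the mean number of such grains times the mean squared effect of
inserting one, and this effect can be read off from the thinning rule. The proof uses only basic
properties of Poisson processes and Potter's bounds.
\end{abstract}

\section{Introduction}

Scatter balls of independent random radii around the points of a homogeneous Poisson process in
$\R^d$. The balls are called \emph{grains}, their union is the \emph{grain cover}, and the whole
collection is a \emph{Boolean model}. If the radii have a power-law tail with exponent $\alpha>d$,
the covariance function of the cover decays with exponent $\alpha-d$. For $\alpha<2d$ it is not
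integrable, and the cover is long-range dependent.

Many applications call for a \emph{hard-core} model, in which the grains are disjoint. A classical
way to obtain one, due to Mat\'ern \cite{Mat60}, is to delete grains according to how they overlap.
Kuronen and Leskel\"a \cite{KL13} asked how much of the slow decay survives the deletion, and
settled the question for the following rules.
\begin{itemize}
 \item \emph{Isolated retained} (Mat\'ern type I): a grain is deleted if it meets any other grain.
 \item \emph{Random retained} (Mat\'ern type II): the grains carry independent random weights, and
 a grain is deleted if it meets a heavier one.
 \item \emph{Large retained}: a grain is deleted if it meets another which is at least as large.
 \item \emph{Small retained}: a grain is deleted if it meets another which is at most as large.
\end{itemize}
Their results are restated below as Theorems \ref{thm:isolated}, \ref{thm:random}, \ref{thm:large}
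and \ref{thm:small}, and collected in Table~\ref{tab}. The purpose of this article is to give them a
simpler proof.

\begin{table}[ht]
\small\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
Thinning & Radius tail & Covariance of cover & Correlation of centers\\
\hline\hline
Isolated retained & exponential & $\pth^2\,\kappa$ & $\kappa$\\
Random retained & exponent $\alpha+d$ & $\kappa\int_0^1\pth(w)^2\,dw$
  & $\kappa\int_0^1(\lth(w)/\lth)^2\,dw$\\
Large retained & exponent $\alpha$ & $(1-\pth)^2\,\kappa$ & $\kappa$\\
Small retained & exponential & exponential & exponential
\end{tabular}
\caption{\label{tab} Asymptotics of the thinned models. The function $\kappa$, a power law with
exponent $\alpha-d$, is defined in \eqref{eq:kappa}. The volume fraction $\pth$, the density $\lth$,
and their parts $\pth(w),\lth(w)$ due to weights at most $w$ are defined in \eqref{eq:first}.}
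\end{table}

The constants in the table are squares, or averages of squares, and the proof explains why. Surround
two distant points by balls which are large, but small compared with the distance between them. The
mean number of grains meeting both balls is about $\kappa$, and nearly all such grains contain both
balls. Inserting one of them changes the probability that either point is covered in the same way:
\begin{itemize}
 \item Under \emph{isolated retained} it deletes the nearby grains and is itself deleted. The
 change is $-\pth$.
 \item Under \emph{random retained} it deletes the nearby grains below its own weight $w$, and is
 itself almost always deleted. The change is $-\pth(w)$.
 \item Under \emph{large retained} it almost always survives. The change is $1-\pth$.
\end{itemize}
An elementary estimate (Lemma~\ref{lem:shared}) shows that the covariance is asymptotically $\kappa$
times the mean square of the change. The same argument applies to the grain centers. Under
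\emph{small retained} a large grain has no effect on small ones, and exact independence takes over.

The proof in \cite{KL13} starts from an exact integral formula for the covariance, and estimates it
separately on several regions of the space of pairs of grains. The rule \emph{large retained} falls
outside the general result there and needs its own, much longer analysis, in which the three terms
of $1-2\pth+\pth^2$ come from different regions. We do not use that formula, and one proposition
covers all three power-law cases. We know of no other earlier proof.

The ingredients have several sources. The framework of thinning by weights and its first-order
formulas are due to M{\aa}nsson and Rudemo \cite{MR02}. A deleted large grain is already offered in
\cite{KL13} as an informal explanation of the case \emph{isolated retained}. Separating off the rare
large grains to decouple distant regions is standard in continuum percolation \cite{Gou08,ATT18},
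where it gives upper bounds. The main term of Lemma~\ref{lem:shared} is the first term of the Fock
space expansion of a covariance by Last and Penrose \cite[Thm.~1.1]{LP11}, which we do not need in
full. That expansion was applied to Boolean models by Hug, Last and Schulte \cite{HLS16}, and
Surgailis \cite{Sur22} used a related Charlier expansion for long-range dependent grain models.
Other work on thinned models includes the pair correlation formulas of Teichmann, Ballani and van
den Boogaart \cite{TBB13}, and the asymptotics of the contact distribution obtained by Dong and
Samorodnitsky \cite{DS17}.

As for notation, $B_r(x)$ is the closed ball of radius $r$ about $x$, $B_r=B_r(0)$, and $|B|$ is the
volume of $B$. We write $\bar F(r)=F(r,\infty)$ for the tail of a distribution $F$, and
$\int_r^\infty$ for an integral over $(r,\infty)$. The relation $f\sim g$ means that $f/g\to1$ as the
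argument tends to infinity.

Section~\ref{sec:boolean} sets up the Boolean model. Section~\ref{sec:thinning} defines the thinnings
and approximates their statistics by local ones, and Section~\ref{sec:long} proves the general
asymptotic result. The four theorems are deduced in Sections \ref{sec:isolated}--\ref{sec:small}, and
Section~\ref{sec:conclusions} contains closing remarks. The appendices supply the required facts on
regular variation.

\section{Boolean models with heavy-tailed radii}
\label{sec:boolean}

A grain is a triple $g=(x,r,w)\in\R^d\times[0,\infty)\times\R$, regarded as the ball $B_r(x)$ with
weight $w$. Let $\Phi$ be a Poisson process of grains with intensity measure
\[
 \Lambda(dg)=\lambda\,dx\,Q(dr,dw),\qquad Q(dr,dw)=F(dr)\,G_r(dw),
\]
where $\lambda>0$, the radius distribution $F$ satisfies $\int r^dF(dr)<\infty$, and $G$ is a
probability kernel. We use the Mecke formula \cite[Cor.~3.2.3]{SW08} for $n=1,2$: for measurable
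$f\ge0$,
\[
 \E\sum_{\substack{g_1,\dots,g_n\in\Phi\\ \text{distinct}}}
 f(g_1,\dots,g_n,\Phi\setminus\{g_1,\dots,g_n\})
 =\int\E f(g_1,\dots,g_n,\Phi)\,d\Lambda^n .
\]

We say that $F$ has a \emph{power-law tail with exponent $\alpha$} if
$\bar F(r)=\ell(r)r^{-\alpha}$ with $\ell$ slowly varying. For $\alpha>d$ we then put
\begin{equation}
 \label{eq:kappa}
 \kappa(u)=\lambda c_{\alpha,d}\,\ell(u)u^{-(\alpha-d)},\qquad
 c_{\alpha,d}=\int_0^\infty|B_r\cap B_r(e_1)|\,\alpha r^{-\alpha-1}dr,
\end{equation}
where $e_1$ is a unit vector. Note that $\kappa(u)\to0$ as $u\to\infty$. For $t\in\R$ let
\[
 M_t(z)=\{(x,r,w):\ r+t\ge\max(|x|,|x-z|)\}.
\]
If $t\ge0$, then $M_t(z)$ consists of the grains which meet both $B_t$ and $B_t(z)$, and $M_{-t}(z)$
of those which contain both. Lemma~\ref{lem:count} shows that
\begin{equation}
 \label{eq:count}
 \Lambda(M_t(z))\sim\Lambda(M_{-t}(z))\sim\kappa(|z|)
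 \qquad\text{whenever } t=o(|z|).
\end{equation}
For example, the unthinned cover has volume fraction $p=1-e^{-\lambda\int|B_r|F(dr)}<1$ and
covariance function $(1-p)^2(e^{\Lambda(M_0(z))}-1)\sim(1-p)^2\kappa(|z|)$.

\section{Thinning by weights}
\label{sec:thinning}

\subsection{Thinning rule}

A grain \emph{obstructs} another if the two intersect and the weight of the first is at least that of
the second. A grain of $\Phi$ is \emph{retained} if no other grain of $\Phi$ obstructs it. Of two
intersecting grains at least one obstructs the other, so the retained grains are disjoint. Their union
is denoted by $\Xth$. The rules \emph{isolated}, \emph{random}, \emph{large} and \emph{small
retained} are obtained by taking $G_r$ to be $\delta_1$, the uniform distribution on $(0,1)$,
$\delta_r$ and $\delta_{-r}$, respectively. (The weight $-r$ orders the grains as the weight $1/r$ of
\cite{KL13} does.)

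\subsection{First- and second-order statistics}

Let $I(x,r,w)$ be the indicator that no grain of $\Phi$ obstructs $(x,r,w)$. Its mean is the Poisson
void probability
\begin{equation}
 \label{eq:h}
 h(r,w)=\exp\Big(-\lambda\int|B_{r+s}|\,G_s[w,\infty)\,F(ds)\Big)>0,
\end{equation}
and we put $h(r)=\int h(r,w)\,G_r(dw)$. By the Mecke formula, the retained grains have intensity
measure $h(r,w)\Lambda(dg)$. Those of weight at most $w$ thus have density and volume fraction
\begin{equation}
 \label{eq:first}
 \lth(w)=\lambda\int_{v\le w}h(r,v)\,Q(dr,dv),\qquad
 \pth(w)=\lambda\int_{v\le w}|B_r|\,h(r,v)\,Q(dr,dv).
\end{equation}
The totals are $\lth=\lth(\infty)>0$ and $\pth=\pth(\infty)\le p<1$, and $\pth>0$ unless
$F=\delta_0$. The radius of a typical retained grain has tail
\begin{equation}
 \label{eq:radius}
 \Fbth(r)=\frac{\lambda}{\lth}\int_r^\infty h(s)\,F(ds).
\end{equation}

The \emph{covariance function} of the cover is $\kth(z)=\cov(Y(0),Y(z))$, where
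$Y(y)=\ind(y\in\Xth)$. The \emph{two-point correlation function} $\xith$ is defined by requiring
that the numbers of retained centers in disjoint bounded sets $A,A'$ have covariance
$\lth^2\int_A\int_{A'}\xith(x-x')\,dx\,dx'$. Two grains added to $\Phi$ are both retained exactly when
they are disjoint and $\Phi$ obstructs neither. The Mecke formula therefore gives
\begin{equation}
 \label{eq:xi}
 \begin{split}
 \Big(\frac{\lth}{\lambda}\Big)^2\xith(z)
 ={}&\E\iint_{r+r'<|z|}I(0,r,w)\,I(z,r',w')\,Q(dr,dw)\,Q(dr',dw')\\
 &-\Big(\E\int I(0,r,w)\,Q(dr,dw)\Big)^2 .
 \end{split}
\end{equation}

\subsection{Local approximation}

Fix $\rho>0$ and $\theta\in\{0,1\}$. We approximate the cover by pretending that the grains of radius
above $\rho$ are all deleted ($\theta=0$) or all kept ($\theta=1$). Precisely, let $Y_\rho(y)$ be the
indicator of the event that
\begin{quote}
 $y$ is covered by a retained grain of radius at most $\rho$, or\\
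 $\theta=1$ and $y$ is covered by a grain of $\Phi$ of radius above $\rho$.
\end{quote}
For the centers we use
\[
 Z_\rho(y)=\int_{r\le\rho}I(y,r,w)\,Q(dr,dw).
\]
Both variables take values in $[0,1]$. A grain of radius at most $\rho$ which covers $y$ lies in
$B_{2\rho}(y)$, so both are determined by the grains of $\Phi$ that meet $B_{2\rho}(y)$. The
approximation error is measured by
\[
 \eps(\rho)=\lambda\int_\rho^\infty|B_r|\,|h(r)-\theta|\,F(dr)+\int_\rho^\infty h(r)\,F(dr).
\]

\begin{lemma}
\label{lem:local}
We have $\E|Y(y)-Y_\rho(y)|\le\eps(\rho)$, and for $|z|>2\rho$,
\begin{align*}
 \big|\kth(z)-\cov(Y_\rho(0),Y_\rho(z))\big|&\le4\eps(\rho),\\
 \big|(\lth/\lambda)^2\xith(z)-\cov(Z_\rho(0),Z_\rho(z))\big|&\le4\eps(\rho).
\end{align*}
\end{lemma}

\begin{proof}
If $Y(y)\ne Y_\rho(y)$, then $y$ is covered by a grain of radius above $\rho$ which is retained
although $\theta=0$, or deleted although $\theta=1$. The mean number of such grains is the first term
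of $\eps(\rho)$. This proves the first claim. Hence replacing $Y$ by $Y_\rho$ changes each of
$\E[Y(0)Y(z)]$ and $\E Y(0)\E Y(z)$ by at most $2\eps(\rho)$.

In \eqref{eq:xi}, restrict all radii to $[0,\rho]$. This changes each of the two terms by at most
$2\int_\rho^\infty h\,dF\le2\eps(\rho)$. The constraint $r+r'<|z|$ becomes automatic, and what remains
is $\cov(Z_\rho(0),Z_\rho(z))$.
\end{proof}

\section{Covariances at long range}
\label{sec:long}

The next result applies to any weight kernel under which very large grains are almost always deleted,
or almost always retained.

\begin{proposition}
\label{prop:main}
Let $F$ have a power-law tail with exponent $\alpha>d$, and let $h(r)\to\theta\in\{0,1\}$ as
$r\to\infty$. Put $D(w)=-\pth(w)$ if $\theta=0$, and $D(w)=1-\pth$ if $\theta=1$. Suppose that the
limits
\[
 \gamma_1=\lim_{r\to\infty}\int D(w)^2\,G_r(dw),\qquad
 \gamma_2=\lim_{r\to\infty}\int\Big(\frac{\lth(w)}{\lth}\Big)^2G_r(dw)
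\]
exist. Then $\kth(z)/\kappa(|z|)\to\gamma_1$ and $\xith(z)/\kappa(|z|)\to\gamma_2$ as $|z|\to\infty$.
\end{proposition}

The proof rests on a lemma about two functions of $\Phi$ that have few grains in common.

\begin{lemma}
\label{lem:shared}
Let $U,U'$ be measurable sets of grains with $m=\Lambda(U\cap U')<\infty$. Let $V,V'$ be measurable
$[0,1]$-valued functions of a configuration which depend only on its grains in $U$ and in $U'$,
respectively. Put $\Delta(g)=\E[V(\Phi\cup\{g\})-V(\Phi)]$, and define $\Delta'$ likewise. Then
\[
 \Big|\cov(V(\Phi),V'(\Phi))-\int_{U\cap U'}\Delta\Delta'\,d\Lambda\Big|\le7m^2 .
\]
\end{lemma}

\begin{proof}
Let $M=U\cap U'$, $\Psi=\Phi\cap M$ and $\Phi_0=\Phi\setminus M$. For finite $\psi\subset M$ put
$f(\psi)=\E[V(\Phi_0\cup\psi)-V(\Phi_0)]$, and define $f'$ likewise. The restrictions of $\Phi$ to
$M$, $U\setminus M$ and $U'\setminus M$ are independent. So $V(\Phi)$ and $V'(\Phi)$ are
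conditionally independent given $\Psi$, and
\[
 \cov(V(\Phi),V'(\Phi))=\E[f(\Psi)f'(\Psi)]-\E f(\Psi)\,\E f'(\Psi).
\]
The functions $f,f'$ are bounded by $1$ in absolute value and vanish at $\emptyset$. Since
$\pr(\Psi\ne\emptyset)\le m$, the last product is at most $m^2$ in absolute value. The event that
$\Psi$ has two or more grains has probability at most $m^2$. The event that it has exactly one
contributes
\[
 \int_M e^{-m}f(\{g\})f'(\{g\})\,\Lambda(dg)
\]
to the first term. Finally, $\pr(\Phi_0\ne\Phi)\le m$ gives $|f(\{g\})-\Delta(g)|\le2m$, and similarly
for $f'$. The integrand is therefore within $5m$ of $\Delta(g)\Delta'(g)$, and the errors add up to at
most $7m^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Write $u=|z|$. We first choose $\rho$. By Lemma~\ref{lem:count} we have
$\int_\rho^\infty|B_r|\,F(dr)=O(\kappa(\rho))$, and clearly $\bar F(\rho)=o(\kappa(\rho))$. As
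$h\to\theta$, it follows that $\eps(\rho)=o(\kappa(\rho))$. Since $\kappa$ is regularly varying,
$\eps(u/n)=o(\kappa(u))$ for each fixed $n$. Letting $n$ tend to infinity slowly enough with $u$, we
obtain $\rho=\rho(u)$ such that
\[
 \rho=o(u)\qquad\text{and}\qquad\eps(\rho)=o(\kappa(u)).
\]
By Lemma~\ref{lem:local}, it suffices to find the covariances of $Y_\rho$ and $Z_\rho$ up to
$o(\kappa(u))$.

Let $V$ stand for either $Y_\rho$ or $Z_\rho$, and let $\Delta_y(g)$ be the change in $\E V(y)$ caused
by adding the grain $g$ to $\Phi$. Apply Lemma~\ref{lem:shared} to $V(0)$ and $V(z)$, with $U,U'$ the
sets of grains meeting $B_{2\rho}$ and $B_{2\rho}(z)$. Then $U\cap U'=M_{2\rho}(z)$. By
\eqref{eq:count}, both $m^2$ and the measure of $M_{2\rho}(z)\setminus M_{-2\rho}(z)$ are
$o(\kappa(u))$. Because $|\Delta_y|\le1$, we get
\begin{equation}
 \label{eq:one}
 \cov(V(0),V(z))=\int_{M_{-2\rho}(z)}\Delta_0\Delta_z\,d\Lambda+o(\kappa(u)).
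\end{equation}

Now let $g\in M_{-2\rho}(z)$ have weight $w$, and let $y\in\{0,z\}$. As $g$ contains $B_{2\rho}(y)$,
its radius exceeds $\rho$, and it meets every grain of radius at most $\rho$ that covers $y$. Among
these it obstructs exactly the ones of weight at most $w$. Hence:
\begin{itemize}
 \item If $V=Z_\rho$, then $\Delta_y(g)=-\int_{r\le\rho,\,v\le w}h(r,v)\,Q(dr,dv)$.
 \item If $V=Y_\rho$ and $\theta=0$, then
 $\Delta_y(g)=-\lambda\int_{r\le\rho,\,v\le w}|B_r|\,h(r,v)\,Q(dr,dv)$, because at most one retained
 grain covers $y$.
 \item If $V=Y_\rho$ and $\theta=1$, then adding $g$ makes $Y_\rho(y)$ equal to $1$, so
 $\Delta_y(g)=1-\E Y_\rho(y)$.
\end{itemize}
Up to an error of at most $\eps(\rho)\to0$, this is $-\lth(w)/\lambda$ in the first case and $D(w)$ in
the other two. Substitute these values in \eqref{eq:one} and integrate over $w$ first. The set
$M_{-2\rho}(z)$ puts no restriction on weights, all its grains have radius at least $u/2$, and its
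measure is asymptotic to $\kappa(u)$. Thus \eqref{eq:one}, divided by $\kappa(u)$, tends to $\gamma_1$
for $V=Y_\rho$ and to $(\lth/\lambda)^2\gamma_2$ for $V=Z_\rho$.
\end{proof}

\section{Retaining isolated grains}
\label{sec:isolated}

Here $G_r=\delta_1$. In this section and the next we write
$\nu(r)=\lambda\int|B_{r+s}|\,F(ds)$ for the mean number of grains meeting $B_r$.

\begin{theorem}[{\cite[Thm.~5.1]{KL13}}]
\label{thm:isolated}
If $F$ has a power-law tail with exponent $\alpha>d$, then
\[
 \Fbth(r)\le\frac{\lambda}{\lth}e^{-\lambda|B_1|r^d},\qquad
 \kth(z)\sim\pth^2\,\kappa(|z|),\qquad
 \xith(z)\sim\kappa(|z|).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:h}, $h(r)=e^{-\nu(r)}\le e^{-\lambda|B_1|r^d}$, and \eqref{eq:radius} gives the first
claim. All weights equal $1$, so $\pth(1)=\pth$ and $\lth(1)=\lth$. Proposition~\ref{prop:main}
applies with $\theta=0$, $\gamma_1=\pth^2>0$ and $\gamma_2=1$.
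\end{proof}

\section{Retaining random grains}
\label{sec:random}

Here $G_r$ is uniform on $(0,1)$. Any other continuous weight distribution, not depending on $r$,
reduces to this one by applying its distribution function to the weights.

\begin{theorem}[{\cite[Thm.~6.1]{KL13}}]
\label{thm:random}
If $F$ has a power-law tail with exponent $\alpha>d$, then
\[
 \Fbth(r)\sim\frac{1}{\lth|B_1|}\,\frac{\alpha}{\alpha+d}\,r^{-d}\bar F(r),\qquad
 \kth(z)\sim\gamma_1\kappa(|z|),\qquad
 \xith(z)\sim\gamma_2\kappa(|z|),
\]
where $\gamma_1=\int_0^1\pth(w)^2\,dw$ and $\gamma_2=\int_0^1(\lth(w)/\lth)^2\,dw$ lie in $(0,1]$.
\end{theorem}

\begin{proof}
By \eqref{eq:h}, $h(r,w)=e^{-(1-w)\nu(r)}$ for $0<w<1$. Dominated convergence gives
$\nu(r)\sim\lambda|B_1|r^d$, so
\[
 h(r)=\frac{1-e^{-\nu(r)}}{\nu(r)}\sim\frac{1}{\lambda|B_1|r^d}.
\]
The first claim follows from \eqref{eq:radius} and \eqref{eq:pareto}. Proposition~\ref{prop:main}
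applies with $\theta=0$ and the stated $\gamma_1,\gamma_2$. These are positive because $\pth(w)$ and
$\lth(w)$ are positive for $w>0$.
\end{proof}

\section{Retaining large grains}
\label{sec:large}

Here $G_r=\delta_r$.

\begin{theorem}[{\cite[Thm.~7.1]{KL13}}]
\label{thm:large}
If $F$ has a power-law tail with exponent $\alpha>d$, then
\[
 \Fbth(r)\sim\frac{\lambda}{\lth}\bar F(r),\qquad
 \kth(z)\sim(1-\pth)^2\kappa(|z|),\qquad
 \xith(z)\sim\kappa(|z|).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:h}, $-\log h(r)\le\lambda\int_{[r,\infty)}|B_{2s}|\,F(ds)\to0$. So $h(r)\to1$, and
\eqref{eq:radius} gives the first claim. Proposition~\ref{prop:main} applies with $\theta=1$,
$\gamma_1=(1-\pth)^2>0$ and $\gamma_2=\lim_{r\to\infty}(\lth(r)/\lth)^2=1$.
\end{proof}

\section{Retaining small grains}
\label{sec:small}

Here $G_r=\delta_{-r}$, and no power-law assumption is made.

\begin{theorem}[{\cite[Thm.~8.1]{KL13}}]
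\label{thm:small}
Suppose that $\int r^dF(dr)<\infty$, and let $0<c<\frac12 7^{-d}$. Then for all large $r$ and $|z|$,
\[
 \Fbth(r)\le\frac{\lambda}{\lth}e^{-\frac12\lambda|B_1|r^d},\qquad
 |\kth(z)|\le e^{-\lambda|B_1|c|z|^d},\qquad
 |\xith(z)|\le e^{-\lambda|B_1|c|z|^d}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:h}, $h(r)\le e^{-\lambda|B_r|F[0,r]}\le e^{-\frac12\lambda|B_1|r^d}$ once
$F[0,r]\ge\frac12$. With \eqref{eq:radius} this gives the first claim. For $\theta=0$ it also gives
$\eps(\rho)=O(e^{-\frac12\lambda|B_1|\rho^d})$.

A grain can now be obstructed only by grains no larger than itself. Hence $Y_\rho(y)$ and $Z_\rho(y)$
are determined by the grains of radius at most $\rho$ that meet $B_{2\rho}(y)$, and all of these are
centered in $B_{3\rho}(y)$. For $\rho=|z|/7$ the balls $B_{3\rho}$ and $B_{3\rho}(z)$ are disjoint, so
both covariances in Lemma~\ref{lem:local} vanish. Thus $\kth(z)$ and $\xith(z)$ are $O(\eps(|z|/7))$,
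which proves the other two claims.
\end{proof}

\section{Conclusions and further questions}
\label{sec:conclusions}

The three power-law cases of Table~\ref{tab} have a single cause, a grain which contains both of two
distant regions. Its frequency fixes the rate of decay, and its local effect fixes the constant. It
does not have to survive the thinning in order to have an effect, which is why light-tailed radii can
coexist with long-range dependence.

Lemma~\ref{lem:shared} involves no geometry. For the non-spherical grains suggested in \cite{KL13},
the main task would therefore be to find an analogue of Lemma~\ref{lem:count}; we have not pursued
this. Sequential rules such as Mat\'ern type III would need a further argument, because there the fate
of a grain is not determined by the grains that meet it.

\appendix

\section{Regularly varying tails}

A power-law tail with exponent $\alpha$ satisfies $\bar F(su)/\bar F(u)\to s^{-\alpha}$ as
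$u\to\infty$, for every $s>0$. Potter's bounds \cite[Thm.~1.5.6]{BGT87} state that for every $\eta>0$
this ratio is at most $2\max(s^{-\alpha+\eta},s^{-\alpha-\eta})$ whenever $u$ and $su$ exceed some
$u_0(\eta)$. So for $\beta<\alpha$ there is a constant $C$ such that
\begin{equation}
 \label{eq:potter}
 \bar F(su)\le Cs^{-\beta}\bar F(u)\qquad\text{for all $s\ge\tfrac14$ and all large $u$.}
\end{equation}
If $R$ has distribution $F$, the conditional law of $R/r$ given $R>r$ converges weakly to the law with
tail $s^{-\alpha}$ on $[1,\infty)$. Integrating the bounded continuous function $s^{-d}$ yields
\begin{equation}
 \label{eq:pareto}
 \int_r^\infty s^{-d}F(ds)\sim\frac{\alpha}{\alpha+d}\,r^{-d}\bar F(r).
\end{equation}

\section{Grains reaching two distant balls}

Estimates of the following kind are familiar for random grain models; for fixed $t\ge0$, see
\cite[Lemma~B.1]{KL13}, which builds on \cite{KLNS07}. We give a direct proof.

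\begin{lemma}
\label{lem:count}
Let $F$ have a power-law tail with exponent $\alpha>d$, and let $u=|z|\to\infty$. If $t=t(u)$ is real
and $t=o(u)$, then $\Lambda(M_t(z))\sim\kappa(u)$. Moreover,
$\int_u^\infty|B_r|\,F(dr)=O(\kappa(u))$.
\end{lemma}

\begin{proof}
By isotropy we may take $z=ue_1$. Put $\varphi(y)=\max(|y|,|y-e_1|)\ge\frac12$. Integrating over the
radius first and substituting $x=uy$, we obtain
\[
 \frac{\Lambda(M_t(z))}{\lambda u^d\bar F(u)}
 =\int_{\R^d}\frac{F[u\varphi(y)-t,\infty)}{\bar F(u)}\,dy .
\]
For fixed $y$ and $\eta\in(0,1)$, the numerator eventually lies between the two values
$\bar F((1\pm\eta)u\varphi(y))$, so the integrand tends to $\varphi(y)^{-\alpha}$. Once $|t|<u/4$, the
numerator is at most $\bar F(u\varphi(y)/2)$. By \eqref{eq:potter} with $\beta\in(d,\alpha)$, the
integrand is then bounded by a multiple of the integrable function $\varphi(y)^{-\beta}$. The integral
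therefore converges to
\[
 \int_{\R^d}\varphi(y)^{-\alpha}dy
 =\int_0^\infty|\{y:\varphi(y)\le r\}|\,\alpha r^{-\alpha-1}dr=c_{\alpha,d}.
\]
For the second claim, a grain of radius $r>u$ centered in $B_{r/2}(z/2)$ covers both $0$ and $z$.
Hence $\lambda\int_u^\infty|B_r|\,F(dr)\le2^d\Lambda(M_0(z))$.
\end{proof}

\end{document}
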